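\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Pcal{{\mathcal P}}

\begin{document}

\title[Blowup of the $L^2$ norm up to the Fujita exponent]
{Blowup of the $L^2$ norm up to the Fujita exponent for a nonlinear
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t+\Delta u+\kappa|u|^\alpha u=0$ on $\R^N$. When
$\Im\kappa<0$ and $\alpha\le\frac2N$, we show that the $L^2$ norm of every
nonzero $L^2$ solution tends to infinity, in finite or infinite time. This
range of $\alpha$ is optimal. The previously known result concerned the
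gradient of $H^1$ solutions and excluded $\alpha=\frac2N$. We also give growth
rates. For instance, if $N=1$ and $\alpha<2$, the $L^2$ norm of a nonzero global
solution grows at least like a power of $t$. Finally, if $\Im\kappa\ne0$ and
$\frac2N<\alpha<\frac4N$, every solution that is bounded in $L^2$ scatters in
$L^2$.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the Fujita phenomenon for the equation
\begin{equation}\label{NLS}
iu_t+\Delta u+\kappa|u|^\alpha u=0
\end{equation}
on $\R^N$, where $\kappa\in\C$ and $0<\alpha<\frac4N$. Solutions are understood
in the sense of Duhamel's formula
\begin{equation}\label{Duh}
u(t)=e^{it\Delta}u_0+i\kappa\int_0^te^{i(t-s)\Delta}(|u|^\alpha u)(s)\,ds .
\end{equation}
Every $u_0\in L^2(\R^N)$ gives rise to a unique maximal solution
\[
u\in C([0,\Tma),L^2)\cap L^q_{\rm loc}([0,\Tma),L^{\alpha+2}),\qquad
q=\tfrac{4(\alpha+2)}{N\alpha},
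\]
and $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow\Tma$ if $\Tma<\infty$. If
$u_0\in H^1$, then $u\in C([0,\Tma),H^1)$. (See \cite{Tsutsumi,Kato,Caz}. These
facts rest on fixed point arguments, which do not require $\kappa$ to be real.)

For the heat equation $u_t=\Delta u+|u|^\alpha u$, no positive solution is global
when $\alpha\le\frac2N$. This is due to Fujita~\cite{Fujita} for
$\alpha<\frac2N$, and the critical case was settled later,
see~\cite{Hayakawa,Weissler}. A counterpart for \eqref{NLS} was found by
Cazenave, Correia, Dickstein and Weissler~\cite[Theorem~1.1]{CCDW}. Set
\[
\Phi(t)=\begin{cases}t^{\frac{2-N\alpha}{N\alpha}}&\text{if }\alpha<\frac2N,\\
\log t&\text{if }\alpha=\frac2N.\end{cases}
\]
They proved that if $\Im\kappa<0$ and $\alpha<\frac2N$, then every nonzero global
$H^1$ solution satisfies
\begin{equation}\label{grad}
\Phi(t)^{-1}\sup_{0\le s\le t}\|\nabla u(s)\|_{L^2}
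\mathop{\longrightarrow}_{t\to\infty}\infty .
\end{equation}
Their theorem does not cover the critical power, and it leaves open the
possibility of solutions that remain bounded in $L^2$. Subsequent work has
produced particular solutions that blow up in finite time~\cite{CMZ,CHM,Kita}
and lower bounds on the lifespan of small solutions~\cite{SSY}. We know of no
later improvement of the statement concerning all solutions. Our main result is
the following.

\begin{thm}\label{T1}
Let $N\ge1$, $\Im\kappa<0$ and $0<\alpha\le\frac2N$. For every
$u_0\in L^2(\R^N)$, $u_0\ne0$, the solution of \eqref{Duh} satisfies
\begin{equation}\label{mass}
\|u(t)\|_{L^2}\mathop{\longrightarrow}_{t\uparrow\Tma}\infty .
\end{equation}
If in addition $u_0\in H^1(\R^N)$ and $\Tma=\infty$, then \eqref{grad} holds,
including when $\alpha=\frac2N$.
\end{thm}

The range of $\alpha$ cannot be enlarged. Indeed, for all $N\ge1$,
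$\alpha>\frac2N$ and $\kappa\in\C$, Cazenave and Naumkin~\cite[Theorem~1.3 and
the surrounding remarks]{CN} construct nonzero global solutions that scatter in
$H^1$. Thus, for $\Im\kappa<0$, equation \eqref{NLS} has a nonzero solution that
is bounded in $L^2$ if and only if $\alpha>\frac2N$.

Our second result quantifies \eqref{mass}. It also shows that the exponent in
\eqref{grad} is not the best possible in dimension one.

\begin{thm}\label{T2}
Let $\Im\kappa<0$ and $0<\alpha\le\frac2N$. There exists
$\gamma=\gamma(N,\alpha,\kappa)>0$ such that every global $L^2$ solution
$u\not\equiv0$ of \eqref{NLS} has the following properties.
\begin{enumerate}[{\rm(i)}]
\item If $N=1$, then $\|u(t)\|_{L^2}\ge\Phi(t)^\gamma$ for all large $t$.
\item If $N\ge2$ and $\alpha<\frac2N$, then $\|u(t)\|_{L^2}\ge(\log t)^\gamma$
for all large $t$.
\item If $N=1$ and $u_0\in H^1(\R)$, then
$\limsup_{t\to\infty}\Phi(t)^{-1-\gamma}\|\nabla u(t)\|_{L^2}=\infty$.
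\end{enumerate}
\end{thm}

It is conjectured in \cite{CCDW} that blowup always takes place in finite time.
We do not prove this conjecture; see Remark~\ref{Rfin}.

The argument behind Theorem~\ref{T1} does not depend on the sign of $\Im\kappa$,
and it describes all the solutions that are bounded in $L^2$.

\begin{thm}\label{T3}
Let $\Im\kappa\ne0$ and $0<\alpha<\frac4N$. Let $u$ be a global $L^2$ solution of
\eqref{NLS} with $\sup_{t\ge0}\|u(t)\|_{L^2}<\infty$. (If $\Im\kappa>0$, all $L^2$
solutions have these properties.) Then $e^{-it\Delta}u(t)$ has a limit $u^+$ in
$L^2(\R^N)$ as $t\to\infty$. If $\alpha\le\frac2N$, then $u^+=0$.
\end{thm}

For $\Im\kappa>0$ and $\alpha\le\frac2N$, decay of the $L^2$ norm is known, with a
rate, for data in $H^1\cap L^2(|x|^2dx)$; see \cite{HLN,KMS} and the references
therein. Theorem~\ref{T3} gives no rate, but requires neither regularity nor a
weight.

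The proof in \cite{CCDW} localizes the mass in space and controls its flux by
$\|\nabla u\|_{L^2}$. We localize the profile $e^{-it\Delta}u(t)$ in both space
and frequency. The only flux is then the nonlinear one, and it is bounded by the
rate of change of the total mass. This gives \eqref{mass}, through the divergence
of $\int^\infty t^{-N\alpha/2}dt$, as in the classical nonscattering results
of~\cite{Strauss,Barab}. For Theorem~\ref{T2} we show that mass cannot escape to
higher frequencies without growing. We use a slowly varying weight on the scales,
in the spirit of the energy estimates of Koch and Tataru~\cite{KT}, together with
the local smoothing estimate~\cite{KPV} and the bilinear virial identity of
Planchon and Vega~\cite{PV}.

Sections~\ref{S2}, \ref{S3} and~\ref{S4} contain the proofs of
Theorems~\ref{T1}, \ref{T2} and~\ref{T3}, in this order.

\section{Blowup}\label{S2}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, and
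\[
p=\alpha+2,\quad b=-\Im\kappa,\quad F(u)=|u|^\alpha u,\quad
f(t)=e^{-it\Delta}u(t),\quad M(t)=\|u(t)\|_2^2 .
\]
Since $q>p$, we have $u\in L^p((0,T)\times\R^N)$ for $T<\Tma$. Fix a radial,
nonincreasing $\chi\in C_c^\infty(\R^N)$ with $\chi=1$ for $|x|\le1$ and $\chi=0$
for $|x|\ge2$. Let $\chi_R=\chi(\cdot/R)$, let $P_\lambda$ be the Fourier
multiplier with symbol $\chi(\xi/\lambda)$, and set
\[
B_{\lambda,R}=\chi_RP_\lambda,\qquad
A_{\lambda,R}(t)=e^{it\Delta}B_{\lambda,R}^*B_{\lambda,R}e^{-it\Delta}
=P_\lambda\bigl(e^{it\Delta}\chi_R^2e^{-it\Delta}\bigr)P_\lambda .
\]
On the support of $\chi(\xi/\lambda)$ we have $|x-2t\xi|\ge|x|/5$ whenever
$|x|\ge5\lambda|t|$. Integration by parts therefore shows that the convolution
kernel $\Gamma_{\lambda,t}$ of $e^{it\Delta}P_\lambda$ satisfies, for every
$\sigma>0$,
\begin{equation}\label{ker}
|\Gamma_{\lambda,t}(x)|\le C_\sigma\lambda^N(\lambda|x|)^{-\sigma}
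\quad\text{for }|x|\ge5\lambda|t| .
\end{equation}

\begin{lem}\label{Lop}
There is a constant $C$ such that, for all $\lambda,R\ge1$ and $t\ge0$,
\begin{gather}
\|A_{\lambda,R}(t)g\|_r\le C\|g\|_r,\qquad1\le r\le\infty,\label{Lr}\\
\|B_{\lambda,R}e^{-it\Delta}g\|_2\le C(R+\lambda t)^{\frac{N\alpha}{2p}}\|g\|_p .
\label{Hol}
\end{gather}
\end{lem}

\begin{proof}
For $t>0$, the explicit kernel of $e^{it\Delta}$ shows that the kernel of
$e^{it\Delta}\chi_R^2e^{-it\Delta}$ has modulus
\begin{equation}\label{mid}
\nu^N\phi(\nu(x-y)),\qquad\nu=R/t,\qquad
\phi(z)=(4\pi)^{-N}\bigl|\widehat{\chi^2}(z/2)\bigr| .
\end{equation}
This gives \eqref{Lr}, the case $t=0$ being clear. Next, let
$h=e^{it\Delta}P_\lambda(\chi_Rg)$, so that $\|h\|_2\le\|g\|_2$. We use the
Cauchy--Schwarz inequality on the ball $\{|x|\le3R+5\lambda t\}$ and \eqref{ker}
outside it, and obtain $\|h\|_1\le C(R+\lambda t)^{N/2}\|g\|_2$. By interpolation,
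$\|h\|_{p'}\le C(R+\lambda t)^{\frac{N\alpha}{2p}}\|g\|_2$, which is the dual of
\eqref{Hol}.
\end{proof}

Since $P_\lambda$ maps $L^{p'}$ to $L^2$, it follows from \eqref{Duh} that
$P_\lambda f$ is locally absolutely continuous in $L^2$, and that
\begin{equation}\label{loc}
\frac d{dt}\|B_{\lambda,R}f(t)\|_2^2
=2\Re\Bigl(i\kappa\int_{\R^N}F(u)\,\overline{A_{\lambda,R}(t)u}\Bigr).
\end{equation}
As $\lambda,R\to\infty$, $A_{\lambda,R}(t)$ converges strongly to the identity in
$L^2$, hence also in $L^p$ by \eqref{Lr}. In the limit we recover the mass identity
\begin{equation}\label{id}
M'(t)=2b\|u(t)\|_p^p .
\end{equation}

\begin{lem}\label{Ltight}
Let $b\ne0$, and let $u$ be a global solution with $M$ bounded. For every
$\varepsilon>0$ there exist $t_0$ and $\lambda,R\ge1$ such that
\begin{equation}\label{tight}
M(t)-\|B_{\lambda,R}f(t)\|_2^2\le\varepsilon\quad\text{for all }t\ge t_0 .
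\end{equation}
If $\alpha\le\frac2N$, then $M(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
By \eqref{id}, $\int_0^\infty\|u\|_p^p\,dt<\infty$. By \eqref{loc}, \eqref{id}
and \eqref{Lr}, the derivative of the left-hand side of \eqref{tight} is bounded
by $C\|u\|_p^p$, where $C$ does not depend on $\lambda$ and $R$. We first choose
$t_0$ such that $C\int_{t_0}^\infty\|u\|_p^p\,dt\le\varepsilon/2$. We then choose
$\lambda,R$ such that the left-hand side of \eqref{tight} is at most
$\varepsilon/2$ at $t=t_0$. This proves \eqref{tight}. Next, \eqref{Hol} yields
\[
\int_0^\infty(R+\lambda t)^{-\frac{N\alpha}2}\|B_{\lambda,R}f(t)\|_2^p\,dt
\le C\int_0^\infty\|u\|_p^p\,dt<\infty .
\]
If $\alpha\le\frac2N$, this forces
$\liminf_{t\to\infty}\|B_{\lambda,R}f(t)\|_2=0$. Since $M$ is monotone, its limit
is at most $\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

The next lemma refines the cut-off argument of \cite[Section~2]{CCDW}. The radius
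of the cut-off now varies with time, which is what allows us to reach
$\alpha=\frac2N$.

\begin{lem}\label{Lgrad}
Let $b>0$ and let $u$ be a global $H^1$ solution. Suppose that
$\|\nabla u\|_2\le K$ on $[t_0,T]$, and that the $L^2$ norm of $u(t_0)$ on some
ball of radius $R$ is at least $y>0$. Then
\begin{equation}\label{cone}
\int_0^{T-t_0}\Bigl(R+\frac{4Ks}y\Bigr)^{-\frac{N\alpha}2}ds\le Cy^{-\alpha},
\end{equation}
where $C$ depends only on $N,\alpha,b$.
\end{lem}

\begin{proof}
We may assume that the ball is centered at $0$. For $\rho\ge R$, let
$\varphi_\rho(x)=\min\{1,(2-|x|/\rho)^+\}$ and $g(t)=\|\varphi_\rho u(t)\|_2$.
Multiplying \eqref{NLS} by $\varphi_\rho^2\overline u$ gives
\[
gg'\ge-\frac{2K}\rho\,g+b\int\varphi_\rho^2|u|^p .
\]
Thus $h=g+2K(t-t_0)/\rho$ satisfies $h'\ge0$ and
$hh'\ge gh'\ge b\int\varphi_\rho^2|u|^p$. (If $g$ vanishes, replace it by
$(g^2+\varepsilon)^{1/2}$ and let $\varepsilon\downarrow0$.) We integrate on
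$(t_0,t)$, with $\rho$ equal to $\rho(t)=R+4K(t-t_0)/y$. Note that
$\varphi_{\rho(t)}\ge\varphi_{\rho(s)}$ for $s\le t$. Setting
$z(t)=\|\varphi_{\rho(t)}u(t)\|_2$ and using H\"older's inequality, we obtain
\[
\Bigl(z(t)+\frac y2\Bigr)^2\ge
y^2+c\int_{t_0}^t\rho(s)^{-\frac{N\alpha}2}z(s)^p\,ds=:Y(t).
\]
Since $Y\ge y^2$, we have $z\ge\frac12Y^{1/2}$. Therefore
$Y'\ge c\rho^{-N\alpha/2}Y^{1+\alpha/2}$, and \eqref{cone} follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
If $\Tma<\infty$, then \eqref{mass} is the blowup alternative. Suppose
$\Tma=\infty$. By \eqref{id}, $M$ is nondecreasing and $M(0)>0$, so
Lemma~\ref{Ltight} shows that $M$ is unbounded. This proves \eqref{mass}.

Assume now $u_0\in H^1$ and set $K_T=\sup_{0\le s\le T}\|\nabla u(s)\|_2$. We
claim that there exist $c,T_0>0$ such that
\begin{equation}\label{KT}
\left.\begin{aligned}&\|u(t_0)\|_{L^2(\{|x|<R\})}\ge y\ge1,\\
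&T\ge\max\{2t_0,R^2,T_0\}\end{aligned}\right\}
\ \Longrightarrow\ K_T\ge c\,y^{1+\frac2N}\Phi(T).
\end{equation}
Indeed, let $v=\max\{1,4K_T/y\}$. For $s\ge T^{1/2}$ we have
$R+4K_Ts/y\le2vs$. Integrating only over $(T^{1/2},T/2)$ in \eqref{cone} gives
$v\ge cy^{2/N}\Phi(T)$. The right-hand side exceeds $1$ if $T_0$ is large, and
\eqref{KT} follows. By \eqref{mass}, for every $y\ge1$ the first assumption in
\eqref{KT} holds for some $t_0$ and $R$. Hence $K_T/\Phi(T)\to\infty$.
\end{proof}

\section{Growth of global solutions}\label{S3}

In this section $b>0$, and either $N=1$ and $\alpha\le2$, or $N\ge2$ and
$\alpha<\frac2N$. We derive Theorem~\ref{T2} by iterating
Proposition~\ref{Pstep} below, whose statement needs some notation. Given
$0<\theta\le\frac12$ and $\lambda_*\ge3$, we define for $\lambda\ge\lambda_*$
\[
\mu(\lambda)=(\lambda/\lambda_*)^\theta\ \text{ if }N=1,\qquad
\mu(\lambda)=(\log\lambda/\log\lambda_*)^\theta\ \text{ if }N\ge2,
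\]
and
\begin{align*}
\tau(\lambda)&=\bigl(\lambda^N/\mu(\lambda)\bigr)^{\frac\alpha{2-N\alpha}},
&T(\lambda)&=2\tau(\lambda)&&\text{if }\alpha<\tfrac2N,\\
\tau(\lambda)&=e^{\lambda/\mu(\lambda)},&T(\lambda)&=\tau(\lambda)^2
&&\text{if }N=1,\ \alpha=2 .
\end{align*}
These functions are increasing, $1\le\mu\le\lambda^{1/2}$ and $\tau\ge1$. They are
chosen so that
\begin{equation}\label{choice}
\mu^{\frac\alpha2}\int_\tau^T(\lambda t)^{-\frac{N\alpha}2}dt\ge c,
\qquad\text{and}\qquad T^{2-\alpha}\mu^\alpha\le C\lambda^\alpha\ \text{ if }N=1,
\end{equation}
with $c,C>0$ depending only on $N,\alpha$. We say that $\Pcal(\lambda,t)$ holds if
\[
0\le t\le\tau(\lambda)\quad\text{and}\quad
\|B_{\lambda,10\lambda\tau(\lambda)}f(t)\|_2^2\ge\mu(\lambda).
\]

\begin{prop}\label{Pstep}
Given $n\ge1$, there exist $\theta\in(0,\frac12]$ and $\Lambda_0\ge3$, depending
only on $N,\alpha,\kappa,n$, with the following property. Let $u$ be a global
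solution and $\lambda\ge\lambda_*\ge\Lambda_0$. If $\Pcal(\lambda,t_0)$ holds and
\begin{equation}\label{poly}
M(T(\lambda))\le(\lambda T(\lambda))^n,
\end{equation}
then $\Pcal(\lambda',t')$ holds for some $\lambda'\ge2\lambda$ and
$t'\le T(\lambda)$.
\end{prop}

In dimension one we need a bilinear estimate, which comes from the identity of
Planchon and Vega~\cite{PV}. Let $I$ be a compact interval. For
$v\in C(I,L^2(\R))$ with $e:=v_t-iv_{xx}\in L^1(I,L^2(\R))$, set
\[
[v]_\nu=\sup_I\|v\|_2^2
+\int_I\int_\R\bigl(|v|+\nu^{-1}|v_x|\bigr)\bigl(|e|+\nu^{-1}|e_x|\bigr).
\]

\begin{lem}\label{Lbil}
Let $v,h$ be two such functions, with spatial Fourier transforms supported in
$\{|\xi|\le\nu/4\}$ and $\{\nu/2\le|\xi|\le200\nu\}$ respectively. Then
$\int_I\int_\R|vh|^2\le C\nu^{-1}[v]_\nu[h]_\nu$.
\end{lem}

\begin{proof}
The functions are smooth in $x$. With $J_v=\Im(\overline vv_x)$ we have
\[
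\partial_t|v|^2=-2\partial_xJ_v+2\Re(\overline ve),\quad
\partial_tJ_v=-\partial_x\bigl(2|v_x|^2-\tfrac12\partial_x^2|v|^2\bigr)
+\Im(\overline ev_x+\overline ve_x),
\]
and similarly for $h$. Let
$W=\iint_{x>y}\bigl(J_v(x)|h(y)|^2-|v(x)|^2J_h(y)\bigr)dx\,dy$. The terms of $W'$
that do not contain the sources add up to
\[
\int_\R\bigl(2|v_x|^2|h|^2+2|v|^2|h_x|^2+\partial_x|v|^2\,\partial_x|h|^2
-4J_vJ_h\bigr)=2\int_\R|\partial_x(v\overline h)|^2 .
\]
Both $\sup_I|W|$ and the time integral of the remaining terms are bounded by
$C\nu[v]_\nu[h]_\nu$. The result follows, because the Fourier transform of
$v\overline h$ is supported in $\{|\xi|\ge\nu/4\}$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{Pstep}$]
Write $\mu,\tau,T$ for $\mu(\lambda),\tau(\lambda),T(\lambda)$. We will choose, in
this order, parameters $\beta<1$, $\eta>0$, $L\ge100$, $\theta$ and $\Lambda_0$.
The constants $C,c$ depend only on $N,\alpha,\kappa,n$. Set $\lambda_0=\lambda$
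and, for $j\ge1$,
\[
\lambda_j=100^{j-1}L\lambda\ \text{ if }N=1,\qquad
\lambda_j=\lambda^{L^j}\ \text{ if }N\ge2 .
\]
Then $\lambda_{j+1}\ge100\lambda_j$ and $\mu(\lambda_j)\le L^{\theta j}\mu$.
Moreover $\lambda_1^N/\mu(\lambda_1)\ge L^{1/2}\lambda^N/\mu$, so that
$\tau(\lambda_1)\ge T$ if $L$ is large. Fix $t_1\in[\tau,T]$ and let
\begin{gather*}
r_j=\lambda_jT,\qquad R_0=10\lambda t_1,\qquad R_j=10r_j\ \ (j\ge1),\qquad
\Omega_j=\{|x|\le40r_j\},\\
B_j=B_{\lambda_j,R_j},\qquad A_j=A_{\lambda_j,R_j}(t),\qquad v_j=A_ju,\qquad
m_j=\|B_jf\|_2^2 .
\end{gather*}
Only $R_0,B_0,A_0,v_0,m_0$ depend on $t_1$. Note that $\|v_j\|_2^2\le m_j$, and
that $\|B_{\lambda,R}f\|_2$ is nondecreasing in $R$. In particular
$m_0(t_0)\ge\mu$. We suppose that the conclusion fails, so that
\begin{equation}\label{contra}
m_j(t)\le\mu(\lambda_j)\le L^{\theta j}\mu\quad\text{for }j\ge1,\ t_0\le t\le T .
\end{equation}
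We write $O(r^{-\infty})$ for a quantity bounded by $C_\sigma r^{-\sigma}$ for
every $\sigma$, uniformly in all indices and parameters. By \eqref{poly} and
\eqref{id},
\begin{equation}\label{crude}
M(T)+\int_0^T\|u\|_p^p\,dt\le Cr_0^n .
\end{equation}
Thus $O(r_j^{-\infty})$ absorbs any power of these two quantities, of $T$ and of
$\lambda_j$.

\medskip\noindent{\bf Step 1.} {\it Localization.}
For $j<k$ we have
$B_j(1-B_k^*B_k)=\chi_{R_j}P_{\lambda_j}(1-\chi_{R_k}^2)P_{\lambda_k}$. The supports
of $\chi_{R_j}$ and $1-\chi_{R_k}^2$ are at distance at least $r_k$, so by
\eqref{ker}
\begin{equation}\label{nest}
\|B_j(1-B_k^*B_k)\|_{L^2\to L^2}=O(r_k^{-\infty}),\qquad j<k .
\end{equation}
Hence $m_j\le m_k+O(r_k^{-\infty})$ on $[0,T]$. With \eqref{contra}, this gives
\begin{equation}\label{mj}
m_j(t_0)\ge\mu-C/\lambda,\qquad m_j(t)\le L^{\theta(j+1)}\mu+C/\lambda
\end{equation}
for all $j\ge0$ and $t_0\le t\le T$. Next, for $k\ge l>j$,
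\[
v_j=\Gamma_{\lambda_j,t}*(\chi_{R_j}^2P_{\lambda_j}f),\qquad
P_{\lambda_l/2}(u-v_k)=\Gamma_{\lambda_l/2,t}*((1-\chi_{R_k}^2)P_{\lambda_k}f).
\]
Therefore \eqref{ker} and Young's inequality show that, for $0\le t\le T$,
\begin{gather}
\|v_j\|_{L^p(\{|x|\ge30r_j\})}=O(r_j^{-\infty}),\label{out}\\
\|P_{\lambda_l/2}(u-v_k)\|_{L^p(\Omega_j)}=O(r_l^{-\infty}),\qquad k\ge l>j .
\label{in}
\end{gather}
Finally, consider the self-adjoint operators $D_j=A_{j+1}-A_j$. By \eqref{nest},
$\|D_jD_k\|_{L^2\to L^2}\le C2^{-|j-k|}$. By Schur's test, the map
$g\mapsto(D_jg)_{j\ge0}$ is bounded from $L^2$ to $\ell^2(L^2)$. It is also bounded
from $L^\infty$ to $\ell^\infty(L^\infty)$ by \eqref{Lr}, and interpolation gives
$\sum_j\|D_jg\|_p^p\le C\|g\|_p^p$. We take $g=v_{k+2}$. By \eqref{nest} and
Bernstein's inequality, $\|D_j(u-v_{k+2})\|_p=O(r_{k+2}^{-\infty})$ for $j\le k$.
Hence
\begin{equation}\label{cot}
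\sum_{j=0}^k\|v_{j+1}-v_j\|_p^p\le C\|v_{k+2}\|_p^p+O(r_{k+2}^{-\infty}).
\end{equation}

\medskip\noindent{\bf Step 2.} {\it A weighted mass estimate.}
If $N\ge2$, set $w_j=|v_j|$. If $N=1$, set
\[
w_j=\omega_j*|v_j|,\qquad\omega_j(x)=\lambda_j(1+\lambda_j|x|)^{-n-2}.
\]
Since $v_j=P_{2\lambda_j}v_j$, in both cases $|v_j|\le Cw_j$ and
$\|w_j\|_p\le C\|v_j\|_p$. Let $s\in[t_0,t_1]$, and let $\iint$ denote the integral
over $(t_0,s)\times\R^N$. For $10^{-\frac\alpha{2p}}\le\beta<1$, which implies
$\beta\ge\frac12$, define
\begin{gather*}
G=\sum_{j\ge0}\beta^j\iint|v_j|^p,\qquad
H=G+\sum_{j\ge0}\beta^j\iint w_j|u|^{p-1},\\
E=\sup_{j\ge0}\iint w_j|u-v_{j+1}|^{p-1}.
\end{gather*}
By \eqref{Lr} these quantities are finite, and $H$ is a continuous function of $s$
that vanishes at $s=t_0$.

For every $\varepsilon>0$ we have
$|F(z)-F(v)|\le\varepsilon|v|^{p-1}+C_\varepsilon|z-v|^{p-1}$ on $\C^2$. Since
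$\Re(i\kappa)=b>0$, this and Young's inequality give the pointwise bound
\[
2\Re\bigl(i\kappa F(u)\overline{v_j}\bigr)\ge
b|v_j|^p-C|v_{j+1}-v_j|^p-Cw_j|u-v_{j+1}|^{p-1}.
\]
We insert this in \eqref{loc}, integrate in time, multiply by $\beta^j$ and sum.
By \eqref{cot},
\begin{align*}
\sum_j\beta^j\iint|v_{j+1}-v_j|^p
&=(1-\beta)\sum_k\beta^k\sum_{j\le k}\iint|v_{j+1}-v_j|^p\\
&\le C(1-\beta)G+C/\lambda .
\end{align*}
We now fix $\beta$ so close to $1$ that the term $C(1-\beta)G$ is absorbed by $bG$.
From here on, constants may depend on this $\beta$. Using \eqref{mj}, we obtain
\[
G\le C(\delta\mu+E+1/\lambda),\qquad
\delta:=\sum_{j\ge0}\beta^j(L^{\theta(j+1)}-1).
\]
Moreover $\iint w_j|u|^{p-1}\le C\iint(|v_j|^p+|v_{j+1}|^p)+CE$. Therefore
\begin{equation}\label{HE}
H\le C(\delta\mu+E+1/\lambda).
\end{equation}

\medskip\noindent{\bf Step 3.} {\it Interaction of distant scales.}
We claim that if $L$ is large, $L^\theta\le1/\beta$ and $H\le\mu$, then
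\begin{equation}\label{E}
E\le C(L^{-\frac\alpha p}\mu+1/\lambda).
\end{equation}
By \eqref{out} and the decay of $\omega_j$,
$\|w_j\|_{L^p(\R^N\setminus\Omega_j)}\le Cr_j^{-n-1}\|u\|_p+O(r_j^{-\infty})$. By
H\"older's inequality and \eqref{crude}, the region outside $\Omega_j$ contributes
at most $C/\lambda$ to $E$. It remains to estimate the integral over $\Omega_j$.

\smallskip{\it The case $N\ge2$.} Here $\alpha<1$ and $T\le C\lambda^C$. The pair
$(q_1,2\alpha+2)$ with $q_1=\frac{4(\alpha+1)}{N\alpha}>2\alpha+2$ is admissible,
and $q'<p'$. Strichartz's estimate \cite[Section~2.3]{Caz} and \eqref{crude} give
\[
\|u\|_{L^{q_1}((0,T),L^{2\alpha+2})}
\le C\|u_0\|_2+C\|F(u)\|_{L^{q'}((0,T),L^{p'})}\le C\lambda^C .
\]
Thus $\int_0^T\|f'\|_2\,dt=|\kappa|\int_0^T\|F(u)\|_2\,dt\le C\lambda^C$. By
\eqref{in}, up to an error $C/\lambda$ we may replace $u-v_{j+1}$ on $\Omega_j$ by
\[
h=(1-P_{\lambda_{j+1}/2})(u-v_{j+1})
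=e^{it\Delta}(1-P_{\lambda_{j+1}/2})(1-B_{j+1}^*B_{j+1})f(t).
\]
Recall the local smoothing estimate (see \cite{KPV})
\[
\int_\R\int_{|x|\le r}\bigl|(-\Delta)^{1/4}e^{it\Delta}g\bigr|^2dx\,dt
\le Cr\|g\|_2^2 .
\]
Writing $f(t)=u_0+\int_0^tf'$ and using Minkowski's inequality, we deduce that
$\|h\|_{L^2((0,T)\times\Omega_j)}\le C\lambda^C(r_j/\lambda_{j+1})^{1/2}$. By
H\"older's and Bernstein's inequalities,
\[
\int_0^T\!\!\int_{\Omega_j}|v_j||h|^{1+\alpha}
\le\|v_j\|_{L^{\frac2{1-\alpha}}((0,T)\times\R^N)}
\|h\|_{L^2((0,T)\times\Omega_j)}^{1+\alpha}
\le C\lambda_j^C\lambda_{j+1}^{-1/2}.
\]
Since $\lambda_{j+1}=\lambda_j^L$, this is at most $C/\lambda$ for $L$ large.

\smallskip{\it The case $N=1$.} For $l\ge1$ let
$h_l=(1-P_{\lambda_l/2})(v_{l+1}-v_l)$. Its Fourier transform is supported in
$\{\lambda_l/2\le|\xi|\le200\lambda_l\}$. Since $v_l\to u$ in
$L^p((0,T)\times\R)$, it follows from \eqref{in} that
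\begin{equation}\label{dec}
u-v_{j+1}=\sum_{l>j}h_l+O(r_{j+1}^{-\infty})
\quad\text{in }L^p((0,T)\times\Omega_j).
\end{equation}
For $0<t\le t_1$ we have $R_j/t\ge\lambda_j$. Hence \eqref{mid} shows that the
kernels of $A_j$ and of $\lambda_j^{-1}\partial_xA_j$ are bounded by
$C\omega_j(x-y)$. Since $(\partial_t-i\partial_x^2)v_j=i\kappa A_jF(u)$, this
source and $\lambda_j^{-1}$ times its derivative are bounded by
$C\omega_j*|u|^{p-1}$. Furthermore
$|v_j|+\lambda_j^{-1}|\partial_xv_j|\le Cw_j$ and $\omega_j*\omega_j\le C\omega_j$.
For $l\ge1$ the kernels $\omega_l$ and $\omega_{l+1}$ are comparable, so the same
bounds hold for $h_l$, with $w_l+w_{l+1}$ in place of $w_j$. Let $I=[t_0,s]$. From
\eqref{mj} and the assumptions $H\le\mu$, $L^\theta\le1/\beta$, we deduce that
\[
[v_j]_{\lambda_l}+[h_l]_{\lambda_l}+\iint|h_l|^p\le C\beta^{-l}\mu,\qquad l>j .
\]
We apply Lemma~\ref{Lbil} with $\nu=\lambda_l$ to $h_l$ and the translates of
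$v_j$, and average with respect to $\omega_j$ by Minkowski's inequality. This gives
\[
\iint w_j^2|h_l|^2\le C\lambda_l^{-1}\beta^{-2l}\mu^2 .
\]
Also $\iint w_j|h_l|\le CT\beta^{-l}\mu$ by the Cauchy--Schwarz inequality. By
H\"older's inequality and \eqref{choice},
\begin{align*}
\iint w_j|h_l|^{p-1}
&\le\Bigl(\iint w_j|h_l|\Bigr)^{\frac{2-\alpha}p}
\Bigl(\iint w_j^2|h_l|^2\Bigr)^{\frac\alpha p}
\Bigl(\iint|h_l|^p\Bigr)^{\frac\alpha p}\\
&\le C\mu\beta^{-2l}\bigl(T^{2-\alpha}\mu^\alpha\lambda_l^{-\alpha}\bigr)^{\frac1p}
\le C\mu\beta^{-2l}(\lambda/\lambda_l)^{\frac\alpha p}
\le C\mu L^{-\frac\alpha p}10^{-\frac{l\alpha}p}.
\end{align*}
Now \eqref{E} follows from \eqref{dec} and the triangle inequality in
$L^{p-1}(w_j\,dx\,dt)$.

\medskip\noindent{\bf Step 4.} {\it Conclusion.}
Let $\eta\in(0,\frac12)$ be small. We take $L$ large, then $\theta$ small (note that
$\delta\to0$ as $\theta\to0$), then $\Lambda_0$ large. By \eqref{HE} and
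\eqref{E}, we can arrange that $H\le\mu$ implies $H\le\eta\mu$. By continuity,
$H\le\eta\mu$ at $s=t_1$, and this is true for every $t_1\in[\tau,T]$.

Taking $t_1=T$ gives $\int_\tau^T\|v_1\|_p^p\,dt\le2\eta\mu$. For an arbitrary
$t_1$, identity \eqref{loc} gives $m_0(t_1)\ge\mu-C\eta\mu\ge\mu/2$. On the other
hand, $B_0f(t_1)=B_0e^{-it_1\Delta}v_1(t_1)+O(r_1^{-\infty})$ in $L^2$ by
\eqref{nest}. Therefore \eqref{Hol} yields
\[
\mu^{1/2}\le C(\lambda t_1)^{\frac{N\alpha}{2p}}\|v_1(t_1)\|_p .
\]
Since $v_1$ does not depend on $t_1$, we may integrate in $t_1$. By \eqref{choice},
\[
2\eta\mu\ge c\mu^{1+\frac\alpha2}\int_\tau^T(\lambda t)^{-\frac{N\alpha}2}dt\ge c\mu .
\]
This is a contradiction if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
By Theorem~\ref{T1}, there exists $t_0$ with $M(t_0)>1$. We have
$\mu(\lambda_*)=1$, and $\tau(\lambda_*)\to\infty$ as $\lambda_*\to\infty$. Hence
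$\Pcal(\lambda_*,t_0)$ holds for all sufficiently large $\lambda_*$.

To prove (i) and (ii), we use Proposition~\ref{Pstep} with $n=1$. Given a large
$\Lambda$, let $\lambda_*=\Lambda^{1/2}$ if $N=1$ and
$\lambda_*=\exp\sqrt{\log\Lambda}$ if $N\ge2$. Then $\mu(\Lambda)$ equals
$\Lambda^{\theta/2}$ and $(\log\Lambda)^{\theta/2}$ respectively, and
$\mu(\Lambda)\le\lambda_*$. We claim that
\begin{equation}\label{final}
M(T(\Lambda))\ge\mu(\Lambda).
\end{equation}
Otherwise \eqref{poly} holds for every $\lambda\in[\lambda_*,\Lambda]$. After
finitely many applications of the proposition, we obtain $\Pcal(\lambda',t')$ with
$\lambda'>\Lambda$ and $t'\le T(\Lambda)$. Then
$M(T(\Lambda))\ge M(t')\ge\mu(\lambda')\ge\mu(\Lambda)$, a contradiction. Given a
large $t$, we take $\Lambda=\Phi(t/2)$ if $\alpha<\frac2N$ and
$\Lambda=\frac12\log t$ if $\alpha=\frac2N$. Then $T(\Lambda)\le t$, and
\eqref{final} gives (i) and (ii) for every $\gamma<\theta/4$.

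We turn to (iii). We may take $\gamma\le1$ and assume that
$\|\nabla u(t)\|_2=O(\Phi(t)^2)$, since otherwise there is nothing to prove. Then
$K_{2t}\le t^d$ for large $t$, where $d=5/\alpha$. We first show that $M$ grows at
most polynomially. Partition $\R$ into intervals $Q$ of length $2R$, where
$R=t^{d+1+1/\alpha}$, and let $y=\|u(t)\|_{L^2(Q)}$. If $y>0$, Lemma~\ref{Lgrad} on
$[t,2t]$ gives $y^2\le Ct^{-2/\alpha}(R+t^{d+1}/y)$. Either $y\le t^{-1/\alpha}$
or $t^{d+1}/y\le R$, and in both cases $y^2\le CRt^{-2/\alpha}$. Thus the mean value
$u_Q$ of $u(t)$ on $Q$ satisfies $|u_Q|^\alpha\le C/t$. Since
$|u-u_Q|\le(2R)^{1/2}\|u_x\|_{L^2(Q)}$ on $Q$, summing over $Q$ gives
\[
M'(t)=2b\|u(t)\|_p^p\le\frac CtM(t)+CR^{1+\frac p2}t^{dp}.
\]
Consequently $M(t)\le t^n$ for large $t$, where $n\ge1$ depends only on $\alpha$
and $\kappa$.

We use Proposition~\ref{Pstep} with this $n$ and a fixed, large $\lambda_*$.
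Condition \eqref{poly} now holds for all $\lambda\ge\lambda_*$. Hence there are
pairs $(\lambda,t)$, with $\lambda$ arbitrarily large, for which $\Pcal(\lambda,t)$
holds. Let $R=30\lambda\tau(\lambda)$. By \eqref{ker} and \eqref{poly}, the part of
$u(t)$ in $\{|x|\ge R\}$ contributes $O(\lambda^{-\infty})$ to
$B_{\lambda,10\lambda\tau(\lambda)}e^{-it\Delta}u(t)$. Therefore
$\|u(t)\|_{L^2(\{|x|<R\})}\ge\frac12\mu(\lambda)^{1/2}$ for $\lambda$ large. Since
$\Phi(R^2)\le C\lambda^{4/\alpha}$, it follows from \eqref{KT} that
\[
K_{R^2}\ge c\,\mu(\lambda)^{3/2}\Phi(R^2)
\ge c(\lambda_*)\,\Phi(R^2)^{1+\frac{3\alpha\theta}8}.
\]
As $R$ is arbitrarily large, (iii) holds for every $\gamma<\frac{3\alpha\theta}8$.
\end{proof}

\begin{rem}\label{Rfin}
When $\alpha<\frac2N$, the times $T(\lambda)$ in the above iteration would stay
bounded if the mass found at frequency $\lambda$ were at least $c\lambda^N$.
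Proposition~\ref{Pstep} provides much less, and so it does not yield
$\Tma<\infty$. We also obtain no rate in \eqref{mass} when $N\ge2$ and
$\alpha=\frac2N$.
\end{rem}

\section{Scattering}\label{S4}

\begin{proof}[Proof of Theorem~$\ref{T3}$]
If $\Im\kappa>0$, then $M$ is nonincreasing by \eqref{id}, so every solution is
global and bounded in $L^2$. The case $\alpha\le\frac2N$ is contained in
Lemma~\ref{Ltight}, so we assume $\alpha>\frac2N$. Given $\varepsilon>0$, let $t_0$
and $B=B_{\lambda,R}$ be as in \eqref{tight}. Since $0\le B^*B\le1$,
\begin{equation}\label{app}
\|f(t)-B^*Bf(t)\|_2^2\le M(t)-\|Bf(t)\|_2^2\le\varepsilon,\qquad t\ge t_0 .
\end{equation}
By H\"older's inequality and the $L^{p'}\to L^p$ dispersive estimate,
\[
\|(Bf)'(t)\|_2\le|\kappa|\,\|\chi_R\|_{2p/\alpha}\|e^{-it\Delta}P_\lambda F(u)\|_p
\le C_R\,t^{-\frac{N\alpha}{2p}}\|u(t)\|_p^{p-1}.
\]
The right-hand side is integrable on $(1,\infty)$, because $\frac{N\alpha}2>1$ and
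$\int_0^\infty\|u\|_p^p\,dt<\infty$. Thus $Bf(t)$ converges in $L^2$. Together with
\eqref{app}, this gives
$\limsup_{s,t\to\infty}\|f(t)-f(s)\|_2\le2\varepsilon^{1/2}$. Since $\varepsilon$
is arbitrary, $f(t)$ converges in $L^2$.
\end{proof}

\end{document}
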